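# The Limits of Price Discrimination with Multidimensional Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells many products, observes a segmentation of her market, and offers a profit-maximizing menu in each segment. We ask which pairs of seller surplus and buyer surplus can result, with no restriction on how values vary across products. When costs are known, every achievable pair is within $\varepsilon$ of a pair achieved by small segments. The number of buyer types in such a segment is polylogarithmic in the number of products, and it is constant when values have fixed dimension. The menus remain exactly optimal. This gives an additive approximation scheme for the entire welfare region. It runs in polynomial time in fixed dimension, and in time $\exp((\log N)^{\mathrm{poly}(1/\varepsilon)})$ on general inputs of length $N$. We prove that a running time of this form is necessary under the Exponential Time Hypothesis, and that exact optimization is NP-hard in dimension two. Finally, we consider a Bayesian seller, for whom Deng, Li, Tang and Zhang solve the one-product problem in polynomial time. In dimension two, three possible cost vectors already make the maximum buyer surplus NP-hard to approximate within an absolute constant.

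**JEL Classification:** D42, D82, D83.

**Keywords:** Price discrimination, Multidimensional screening, Information design.

## 1 Introduction

A seller with several products can discriminate in two ways. She can treat observable segments of the market differently, and within each segment she can offer a menu that makes buyers sort themselves. For a single product, Bergemann, Brooks and Morris (2015, henceforth BBM) showed that the achievable pairs of seller surplus and buyer surplus form a triangle. In particular, buyers can always reach the *first best*, where trade is efficient and the seller earns only her profit from the unsegmented market.

A second product changes this. Suppose costs are zero, half of the buyers value a basic and a premium product at $(3,4)$, and the other half value them at $(4,8)$. Without segmentation the seller charges $3$ and $7$ and earns $5$. Buyers keep $1/2$, while the first best would give them $1$. Now form two segments with masses $(3/8,1/8)$ and $(1/8,3/8)$. In the first, selling the premium product to everyone at price $4$ is optimal, and buyer surplus rises to $7/8$. No segmentation does better. The best outcome for buyers is thus inefficient, and it raises the seller's profit.

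**The model: from one product to many.** Beyond the triangle, the main general solutions concern one-dimensional buyers. Bergemann, Heumann and Wang (2024) find the buyer-optimal segmentation when products differ in a single quality. Deng, Li, Tang and Zhang (2026) compute the whole welfare region in polynomial time when there is one product and its cost is private to the seller. Both use the linear order of buyer types. We allow an arbitrary finite set of types with arbitrary values for the products, and we allow the seller to sell lotteries. Optimal menus then have no known general form, and the seller's problem can have exponentially many extreme solutions.

### 1.1 Results and Techniques

Values lie in $[0,1]$, errors are additive, and $N$ is the input length. The *dimension* $d$ is the rank of the matrix of values. For instance, additive or unit-demand buyers of $m$ goods have $d\le m$. The last two columns below are new.

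| | One product | Fixed dimension $d\ge2$ | Unrestricted |
|---|---|---|---|
| Known costs | Triangle (BBM) | NP-hard exactly; polynomial time for each fixed $\varepsilon$ | Time $\exp\big((\log N)^{(1/\varepsilon)^{\Theta(1)}}\big)$, necessary under ETH |
| Bayesian seller | Polynomial time (Deng et al.) | NP-hard for constant $\varepsilon$ | NP-hard for constant $\varepsilon$ |

**Small segments suffice.** Our main result is structural.

**Theorem (Informal version of Theorem 1 and Corollary 1).** *With known costs, every achievable outcome is within $\varepsilon$ of one achieved by segments with at most $(\min\{d,\log k\}+2)^{\mathrm{poly}(1/\varepsilon)}$ types, where $k$ is the number of products. The outcomes of such segmentations are the projection of an explicit polytope. For fixed $\varepsilon$, its size is quasi-polynomial in general and polynomial in fixed dimension.*

**Sampling along a dual flow.** The usual way to shrink a segment is to sample its buyers independently. This fails here, because the seller can fit her menu to the sample and extract much more than she could from the segment. We instead sample each buyer together with buyers who would like to imitate him. An optimal dual flow of the seller's problem identifies these imitators. We shorten its paths by passing to a resolvent, and then grow a random tree of bounded depth. The tree carries its own dual flow, which certifies that the seller gains little from seeing it.

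**Restoring exact optimality.** After sampling, the original menu is only nearly optimal, and an optimal menu may give buyers a very different surplus. We therefore perturb the seller's objective by a small weight on buyer utility. We then reweight the market so that the solution of the perturbed problem maximizes profit exactly. Positive weights protect buyer surplus from below. Negative weights, chosen by a fixed-point argument, bound it from above. Together they recover the whole region.

**The depth is necessary.** Sampling arguments often give time $N^{O_\varepsilon(\log N)}$. In our bound, the power of $\log N$ itself grows as $\varepsilon$ decreases. This is unavoidable under the Exponential Time Hypothesis (ETH).

**Theorem (Informal version of Theorem 2).** *Under ETH, approximating the maximum buyer surplus within $\varepsilon$ requires time $\exp\big((\log N)^{\Omega(1/\sqrt\varepsilon)}\big)$. Unconditionally, segments with $(\log k)^{\Omega(1/\sqrt\varepsilon)}$ types can be necessary.*

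The power in our upper bound is $O(\varepsilon^{-3}\log(1/\varepsilon))$, so the two powers agree up to a polynomial. We do not determine the best one.

**Two dimensions, and the Bayesian seller.** Deng et al. show that a private cost keeps the one-product problem tractable. In dimension two it destroys approximability.

**Theorem (Informal version of Theorems 3 and 4).** *In dimension two, it is NP-hard to decide whether buyers can reach the first best. If the seller has three possible cost vectors, the maximum buyer surplus is NP-hard to approximate within an absolute constant.*

These two reductions use many products, each described by two attributes. They rely on the seller optimizing exactly, as she does in all the models above.

### 1.2 Further Related Work

Closest to our model is the work of Haghpanah and Siegel (2022, 2023). They give conditions under which the first best and the BBM triangle survive with several products, and they show that generic inefficient markets admit a Pareto-improving segmentation. They do not compute the welfare region. Our fixed-dimension case is a finite version of the screening model of Rochet and Choné (1998). With a continuum of types, Lahr, Niemeyer and Pycia (2026) show that optimal menus are generically infinite already in dimension two. Cummings et al. (2020) and Alijani et al. (2022) study algorithms for segmentation with noisy information and with several buyers, respectively.

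Segmentation is an instance of Bayesian persuasion (Kamenica and Gentzkow, 2011). Sparse posteriors obtained by independent sampling underlie the algorithms of Cheng et al. (2015), Xu (2020) and Castiglioni, Celli and Gatti (2020). The last two relax the receivers' incentives, which we do not. The failure of small independent samples in multiproduct pricing was shown by Dughmi, Han and Nisan (2014).

Our dual flows are those of Cai, Devanur and Weinberg (2016). Our ETH bound groups clauses into large blocks, in the spirit of Aaronson, Impagliazzo and Moshkovitz (2014). It also uses the shifting construction of Lund and Yannakakis (1994) and Khanna, Linial and Safra (2000).

## 2 Preliminary

There is a set $T$ of $n$ buyer types and a set $A$ of $k$ products. A buyer takes at most one product, so bundles are listed as separate products. Type $t$ has value $v_t(a)\in[0,1]$ for product $a$, which costs $c(a)\in[0,1]$. The *net value* is $g_t(a)=v_t(a)-c(a)$. The dimension $d\ge1$ is the rank of the matrix $(v_t(a))$. All inputs are rational and given explicitly.

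A *lottery* is a distribution on $A\cup\{\varnothing\}$, where $\varnothing$ means no purchase. We extend each $y\in\mathbb R^A$ linearly to lotteries, with $y(\varnothing)=0$, and write
$$\Pi(y)=\max\{0,\ \max_a y(a)\}.$$

**Markets and mechanisms.** A *market* is a vector $f\in\mathbb R_+^T$, with total mass $|f|$. A *mechanism* $M$ gives each type a lottery $x_t$ and a *markup* $p_t$, which is the price minus the expected cost. The utilities $u_t=g_t(x_t)-p_t$ must satisfy
$$u_t\ge0,\qquad u_t\ge g_t(x_s)-p_s\qquad\text{for all }s,t.$$
A mechanism on a subset of types extends to $T$ by letting the other types choose their favorite option or nothing. Put
$$\mathsf{SS}(f,M)=\sum_t f(t)p_t,\qquad \mathsf{BS}(f,M)=\sum_t f(t)u_t,\qquad \mathsf{OPT}(f)=\max_M\mathsf{SS}(f,M).$$
Deleting the options with negative markup raises profit if any of them is bought. Hence an optimal mechanism has $p_t,u_t\in[0,1]$ on the support of $f$. The function $\mathsf{OPT}$ is monotone, homogeneous and subadditive, and $\mathsf{OPT}(f)\le|f|$.

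**Segmentations and the first best.** Fix an aggregate market $f^*$ of mass one. A *segmentation* of a market is a finite family of markets $\mu$ that sum to it, each with an optimal mechanism. Its *outcome* is the pair of total seller surplus and total buyer surplus. The *welfare region* $\mathcal R$ is the set of outcomes of segmentations of $f^*$, and $\mathsf{BS}^*$ is the largest buyer surplus in $\mathcal R$. Mixing two segmentations mixes their outcomes.

The first best is $\mathsf{FB}=\sum_t f^*(t)\Pi(g_t)-\mathsf{OPT}(f^*)$. The *loss* $\Delta$ of a segmentation is $\mathsf{FB}$ minus its buyer surplus. It splits into the seller's gain and the deadweight loss, both nonnegative:
$$\Delta=X+Y,\qquad X=\sum_\mu\mathsf{OPT}(\mu)-\mathsf{OPT}(f^*),\qquad Y=\sum_\mu\sum_t\mu(t)\big(\Pi(g_t)-g_t(x^\mu_t)\big).\tag{1}$$

**Dual flows.** Let $f$ have support $S$, and let $\beta\in(-1,1)^S$. A mechanism is *$\beta$-optimal* if it maximizes $\sum_t f(t)(p_t+\beta_tu_t)$. A *$\beta$-flow* puts $\lambda(t,s)\ge0$ on each arc from $t\in S$ to $s\in S\cup\{\bot\}$, so that
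$$\mathrm{out}(t)-\mathrm{in}(t)=(1-\beta_t)f(t).$$
Its *value* is $\sum_s\Pi(\Phi_s)$, where
$$\Phi_s=f(s)g_s-\sum_t\lambda(t,s)(g_t-g_s).$$
A *flow* is a $0$-flow. For a flow, $\Phi_s=\mathrm{out}(s)g_s-\sum_t\lambda(t,s)g_t$. Given a mechanism, the arc $(t,s)$ is *tight* if $u_t=g_t(x_s)-p_s$, and $(t,\bot)$ is tight if $u_t=0$.

**Lemma 1 (Duality).** *The maximum of $\sum_t f(t)(p_t+\beta_tu_t)$ equals the minimum value of a $\beta$-flow. A mechanism and a $\beta$-flow are both optimal if and only if $\Phi_s(x_s)=\Pi(\Phi_s)$ for all $s\in S$ and every arc with positive flow is tight.*

## 3 Approximate Generality of Small Segments

For $\gamma\in(0,1/2]$, set
$$K_\gamma=\min\{d+1,\ \lceil\gamma^{-4}\ln(2k)\rceil\},\qquad H_\gamma=\lceil\gamma^{-1}\ln(1/\gamma)\rceil.$$
For $\varepsilon\in(0,1/2]$, let $n_\varepsilon=K_\gamma^{H_\gamma}$ with $\gamma=\varepsilon^3/40$. Let $\mathcal R_\varepsilon\subseteq\mathcal R$ be the set of outcomes of segmentations in which every segment has at most $n_\varepsilon$ types.

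**Theorem 1.** *Every point of $\mathcal R$ is within $\varepsilon$, in both coordinates, of a point of $\mathcal R_\varepsilon$.*

The proof has two parts. The first splits a market into small pieces in a way that is nearly worthless to the seller.

**Lemma 2 (Sparsification).** *Every market $f$ is a finite sum of markets $f_j$, each with at most $K_\gamma^{H_\gamma}$ types, such that*
$$\sum_j\mathsf{OPT}(f_j)\le\mathsf{OPT}(f)+5\gamma|f|.$$

The second shows that a segmentation with optimal mechanisms can imitate any nearly optimal mechanism. Its error does not depend on the number of types or products.

**Lemma 3 (Rounding).** *Let $M$ be any mechanism, let $r=\mathsf{OPT}(f)-\mathsf{SS}(f,M)$, and let $\eta\in(0,1/2]$. Some segmentation of $f$ has an outcome within $\eta|f|+r/\eta^2$ of $(\mathsf{SS}(f,M),\mathsf{BS}(f,M))$ in both coordinates.*

*Proof of Theorem 1.* Take any segmentation. Split each segment by Lemma 2, and keep its mechanism on all of its pieces. The two surpluses are unchanged, and the regrets $r$ of all the pieces sum to at most $5\gamma$. Apply Lemma 3 to each piece with $\eta=\varepsilon/2$. Supports do not grow, and the total error is at most $\eta+5\gamma/\eta^2=\varepsilon$. ∎

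On a small support the seller has few extreme mechanisms, so we can list them all.

**Corollary 1.** *The set $\mathcal R_\varepsilon$ is a linear image of a polytope that can be constructed in time $(2nk)^{O(n_\varepsilon^2)}\mathrm{poly}(N)$. In this time one can find a segmentation that maximizes $a\,\mathsf{SS}+b\,\mathsf{BS}$ up to $(|a|+|b|)\varepsilon$, for given $a,b$ of any signs. For fixed $\varepsilon$, the time is polynomial when $d$ is fixed, and it is $\exp\big((\log N)^{O(\varepsilon^{-3}\log(1/\varepsilon))}\big)$ in general.*

## 4 Lower Bounds from Tree Markets

We use ETH in the form that 3SAT with $m$ clauses cannot be solved in time $2^{o(m)}$ (Impagliazzo, Paturi and Zane, 2001).

**Theorem 2.** *There is an absolute constant $c_1>0$ such that the following hold, even with zero costs.*

1. *Under ETH, for every integer $D\ge2$, no algorithm with running time $\exp(O((\log N)^D))$ approximates $\mathsf{BS}^*$ within $c_1/D^2$.*
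2. *Approximating $\mathsf{BS}^*$ within $c_1/\log^2N$ is NP-hard.*
3. *For every $D\ge2$ there are instances, with $k$ arbitrarily large, in which every segmentation with buyer surplus at least $\mathsf{BS}^*-c_1/D^2$ has a segment with $\Omega_D((\log k)^D)$ types.*

A segmentation must cover the whole market. We therefore start from a clique problem whose solutions cover the whole graph.

**Lemma 4.** *There is a constant $c_0>0$ with the following property. Given a 3CNF formula with $m$ clauses, one can compute in polynomial time a number $m'$ with $m\le m'\le m\,\mathrm{polylog}(m)$. For any $3\le L\le2m'$, one can then build, in time $(m'2^{m'/L})^{O(1)}$, an $L$-partite graph $\Gamma$ with parts of equal size such that:*

- *if the formula is satisfiable, the vertices of $\Gamma$ can be partitioned into cliques of size $L$;*
- *otherwise, every clique has size at most $(1-c_0)L$.*

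**Definition 1 (Tree market).** Let $K$ be even, let $D\ge2$, and let $\Gamma$ have $L=K^D/2$ parts of equal size. Take the complete $K$-ary tree of depth $D$, and call its leaves *cells*. Label the cells bijectively by $[L]\times\{+,-\}$, so that each node of depth $D-1$ has $K/2$ children of each sign. Put
$$\rho_0=1,\qquad\rho_j=2+j/D\quad(1\le j<D),\qquad\rho_D=12,\qquad\kappa=\frac1{8D}.$$

*Types.* Every internal node is a type, and the nodes of depth $j$ share mass $1/\rho_j-1/\rho_{j+1}$ equally. Every vertex $h$ in part $i$ of $\Gamma$ gives two *leaf types* $(h,\pm)$, placed in the cells $(i,\pm)$ at depth $D$. The leaf types share mass $1/12$ equally.

*Products.* All costs are zero, as are all values not listed below.

- The *base product* is worth $\rho_j$ to internal nodes of depth $j$, and $12\pm1$ to $(h,\pm)$.
- Each leaf type has a *personal product*, worth $14$ to it. The personal product of $(h,+)$ is also worth $14$ to $(h',-)$ whenever $h$ and $h'$ are distinct and nonadjacent.
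- For each internal node $s$, of depth $j$, and each $\xi\in\{\pm1\}^K$ with mean $\bar\xi$, there is a *test product* $(s,\xi)$. It is worth $\rho_j/2$ to $s$. In the subtree of the $i$-th child of $s$, it is worth $\frac{\rho_{j'}}2(1+\kappa(\xi_i-\bar\xi))$ to internal nodes of depth $j'$, and $6(1+\kappa(\xi_i-\bar\xi))\mp2$ to leaf types of sign $\pm$.

We divide all values by $14$ only at the end.

**Lemma 5 (Completeness).** *In a tree market, $\mathsf{OPT}(f^*)=7/6$. If $\Gamma$ can be partitioned into cliques of size $L$, then $\mathsf{BS}^*=\mathsf{FB}$.*

The test products let the seller profit from any imbalance among the children of a node. Thus about $2^K$ products per node force a good segment to spread over all $K^D$ cells. Write $\ell_\mu(z)$ for the $\mu$-mass of the leaf types at or below a node $z$.

**Lemma 6 (Balance).** *Every segmentation of a tree market with loss $\Delta$ satisfies*
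$$\sum_\mu\ \sum_{\text{cells }z}\Big|\ell_\mu(z)-\frac{\ell_\mu(\mathrm{root})}{2L}\Big|\le\frac43D^2\Delta.$$

Near the first best, positive leaf types pay less than negative ones. A negative type who shares a segment with a nonadjacent positive type would then take that type's product. So a good segment must contain a large clique.

**Lemma 7 (Soundness).** *If every clique of $\Gamma$ has size at most $(1-c_0)L$, then $\mathsf{BS}^*\le\mathsf{FB}-c_0/(432D^2)$.*

## 5 Hardness in Two Dimensions

Both reductions in this section start from Partition: given positive rationals $w_1,\dots,w_m$, decide whether $\sum_j\sigma_jw_j=0$ for some $\sigma\in\{\pm1\}^m$.

Types will be points $t\in\mathbb R^2$, and each net value will be an affine function $g_t(a)=\alpha_a\cdot t+g_0(a)$. Suppose some vector $e$ has $\alpha_a\cdot e>0$ for all $a$. For large $Z$,
$$v_t(a)=\alpha_a\cdot(t+Ze),\qquad c(a)=Z\,\alpha_a\cdot e-g_0(a)\tag{2}$$
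are nonnegative and give these net values. After scaling, they form an instance of dimension at most two.

### 5.1 Known Costs

**Theorem 3.** *Deciding whether $\mathsf{BS}^*=\mathsf{FB}$ is NP-hard in dimension two.*

The types form a chain, with two alternatives at $m$ of its levels. At the first best, each segment traverses the whole chain and selects one alternative at each such level. Its selections determine the markup paid by the top type. That type can also imitate the bottom type, which forces $\sum_j\sigma_jw_j\ge0$. These sums average to zero over the segments, so all of them vanish.

### 5.2 A Bayesian Seller

Following Deng et al. (2026), let the cost vector be drawn from a known distribution, independently of the buyer. The segments cannot depend on it. The seller sees both her costs and the segment, and uses an optimal mechanism. Now $\mathsf{BS}^*$ denotes the largest expected buyer surplus.

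**Theorem 4.** *With three equally likely cost vectors and dimension two, it is NP-hard to approximate $\mathsf{BS}^*$ within additive error $1/300$, or within a factor $4/3$.*

Under each cost vector, buyers get a substantial surplus only if the seller serves a group with low net values. For the first vector, this requires upper bounds on the tail masses of the segment. Given these bounds, the segment determines a sign vector $\sigma$. The other two cost vectors then require $\sum_j\sigma_jw_j\ge0$ and $\sum_j\sigma_jw_j\le0$, respectively. If Partition has no solution, every segment fails under at least one cost vector.

## References

- S. Aaronson, R. Impagliazzo and D. Moshkovitz. AM with multiple Merlins. *CCC*, 2014.
- R. Alijani, S. Banerjee, K. Munagala and K. Wang. The limits of an information intermediary in auction design. *EC*, 2022.
- D. Bergemann, B. Brooks and S. Morris. The limits of price discrimination. *American Economic Review* 105(3), 2015.
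- D. Bergemann, T. Heumann and M. C. Wang. Screening and segmenting: A consumer surplus perspective. arXiv:2401.12366, 2024.
- Y. Cai, N. R. Devanur and S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. *STOC*, 2016.
- M. Castiglioni, A. Celli and N. Gatti. Public Bayesian persuasion: Being almost optimal and almost persuasive. arXiv:2002.05156, 2020.
- Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han and S.-H. Teng. Mixture selection, mechanism design, and signaling. *FOCS*, 2015.
- R. Cummings, N. R. Devanur, Z. Huang and X. Wang. Algorithmic price discrimination. *SODA*, 2020.
- Y. Deng, Y. Li, W. Tang and H. Zhang. The limits of price discrimination with a Bayesian seller. arXiv:2607.12615, 2026.
- I. Dinur. The PCP theorem by gap amplification. *Journal of the ACM* 54(3), 2007.
- S. Dughmi, L. Han and N. Nisan. Sampling and representation complexity of revenue maximization. *WINE*, 2014.
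- N. Haghpanah and R. Siegel. The limits of multiproduct price discrimination. *American Economic Review: Insights* 4(4), 2022.
- N. Haghpanah and R. Siegel. Pareto-improving segmentation of multiproduct markets. *Journal of Political Economy* 131(6), 2023.
- R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63(4), 2001.
- E. Kamenica and M. Gentzkow. Bayesian persuasion. *American Economic Review* 101(6), 2011.
- S. Khanna, N. Linial and S. Safra. On the hardness of approximating the chromatic number. *Combinatorica* 20(3), 2000.
- P. Lahr, A. Niemeyer and M. Pycia. Complex menus in discriminatory pricing. arXiv:2611.07128, 2026.
- C. Lund and M. Yannakakis. On the hardness of approximating minimization problems. *Journal of the ACM* 41(5), 1994.
- J.-C. Rochet and P. Choné. Ironing, sweeping, and multidimensional screening. *Econometrica* 66(4), 1998.
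- H. Xu. On the tractability of public persuasion with no externalities. *SODA*, 2020.

## A Missing Proofs in Section 2

*Proof of Lemma 1.* Use $(x,u)$ as variables. The slack of the arc $(t,s)$ is $u_t-u_s-(g_t-g_s)(x_s)$, and the slack of $(t,\bot)$ is $u_t$. For every $\lambda\ge0$,
$$\sum_t f(t)(p_t+\beta_tu_t)+\sum_{\text{arcs}}\lambda\cdot\text{slack}=\sum_s\Phi_s(x_s)+\sum_t\big(\mathrm{out}(t)-\mathrm{in}(t)-(1-\beta_t)f(t)\big)u_t.$$
Maximize the right side over lotteries $x_s$ and real $u_t$. The result is the value of $\lambda$ if $\lambda$ is a $\beta$-flow, and $+\infty$ otherwise. The primal program is feasible and bounded by $|f|$. Linear programming duality and complementary slackness give the lemma. ∎

## B Missing Proofs in Section 3

*Proof of Lemma 2.* Assume $|f|=1$, and let $\lambda$ be an optimal flow on the support $S$. We treat markets as row vectors and $g$ as a matrix with rows $g_t$.

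**Step 1: shortening the flow.** Define a Markov generator $Q$ on $S$ by
$$(Qh)(s)=\sum_t\frac{\lambda(t,s)}{f(s)}\big(h(t)-h(s)\big).$$
The rows of $\varphi=(I-Q)g$ are $\Phi_s/f(s)$, so $\sum_s f(s)\Pi(\varphi_s)=\mathsf{OPT}(f)$. Flow conservation says that $f(I-Q)$ is the probability vector $\lambda(\cdot,\bot)$.

Let $P=(I-\gamma Q)^{-1}$. This matrix is stochastic. Indeed, $I+Q/C$ is stochastic for large $C$, and $P$ is a geometric mixture of its powers. Moreover,
$$I-(1-\gamma)P=\gamma(I-Q)P=\gamma P(I-Q).\tag{3}$$
Put $\sigma=f(I-Q)P$, which is a probability vector. Multiplying (3) on the left by $f$ gives
$$f=\gamma\sigma+(1-\gamma)fP=\sum_{j\ge0}\gamma(1-\gamma)^j\sigma P^j.\tag{4}$$
Multiplying (3) on the right by $g$ gives
$$\psi:=\frac{g-(1-\gamma)Pg}{\gamma}=P\varphi.$$
The function $\Pi$ is convex and nonnegative, and $fP\le f/(1-\gamma)$ by (4). Therefore
$$\sum_s f(s)\Pi(\psi_s)\le\sum_t(fP)(t)\,\Pi(\varphi_t)\le\frac{\mathsf{OPT}(f)}{1-\gamma}\le\mathsf{OPT}(f)+2\gamma.\tag{5}$$

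**Step 2: sparse transitions.** For each $s$ there is a random probability vector $\pi$ with finitely many realizations, each with at most $K_\gamma$ nonzero entries, such that
$$\mathbb E\,\pi=P(s,\cdot),\qquad\mathbb E\,\|\pi g-(Pg)_s\|_\infty\le\gamma^2.\tag{6}$$
To see this when $K_\gamma=d+1$, consider the polytope of probability vectors $\pi$ with $\pi v=(Pv)_s$. Its equations have rank at most $d+1$, so its vertices have at most $d+1$ nonzero entries. Write $P(s,\cdot)$ as a mixture of these vertices. Otherwise, let $\pi$ be the empirical distribution of $K_\gamma$ independent draws from $P(s,\cdot)$. Hoeffding's lemma bounds the expected maximum error by $\sqrt{\ln(2k)/(2K_\gamma)}\le\gamma^2$.

**Step 3: a random tree.** Write $H=H_\gamma$. We grow a tree whose nodes have labels in $S$ and positive weights. The root has weight $1$ and a label drawn from $\sigma$. A node of depth less than $H$, with label $s$ and weight $\omega$, draws a fresh $\pi$ as in (6). It gets one child for each $t$ in the support of $\pi$, with label $t$ and weight $(1-\gamma)\omega\pi(t)$.

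Let $\hat f$ be the market in which each node of depth less than $H$ contributes mass $\gamma\omega$ to its label. It has at most $K_\gamma^H$ types. The expected weight of label $s$ at depth $j$ is $(1-\gamma)^j(\sigma P^j)(s)$. By (4),
$$\mathbb E\hat f\le f,\qquad|f-\mathbb E\hat f|=(1-\gamma)^H\le\gamma.$$

To bound $\mathsf{OPT}(\hat f)$, add the nodes of depth $H$ to the market, each with mass equal to its weight, and regard all nodes as distinct types. Neither change lowers the optimal profit. Let each node send its weight to its parent, and let the root send its weight to $\bot$. This is a flow. The nodes of depth $H$ contribute at most $\gamma$ to its value. Any other node, with label $s$ and weight $\omega$, contributes
$$\gamma\omega\,\Pi\Big(\frac{g_s-(1-\gamma)\pi g}{\gamma}\Big).$$
Since $\Pi$ is $1$-Lipschitz in the maximum norm, (6) bounds the conditional expectation of this term by $\gamma\omega(\Pi(\psi_s)+\gamma)$. Lemma 1 and (5) now give
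$$\mathbb E\,\mathsf{OPT}(\hat f)\le\sum_s f(s)\big(\Pi(\psi_s)+\gamma\big)+\gamma\le\mathsf{OPT}(f)+4\gamma.$$
Take as pieces the realizations of $\hat f$, scaled by their probabilities. Split the remainder $f-\mathbb E\hat f$ into single types, which adds profit at most $\gamma$. ∎

*Proof of Lemma 3.* Assume $|f|=1$. Let $S$ be the support, and put $\delta=\eta^2$ and $B=\mathsf{BS}(f,M)$.

**Step 1: reweighting.** For any $\lambda\ge0$, let $b(t)=f(t)+\mathrm{in}(t)$ and consider the system
$$b(t)w(t)=\lambda(t,\bot)+\sum_{s\in S}\lambda(t,s)w(s),\qquad t\in S.\tag{7}$$
The matrix $(\lambda(t,s)/b(s))$ is nonnegative and has column sums less than one. Its Neumann series shows that (7) has a unique solution $w=w_\lambda$, which is continuous in $\lambda$. It also shows that any nonnegative constant terms, in place of $\lambda(t,\bot)$, give a nonnegative solution.

Suppose $\lambda$ is a $\beta$-flow. Every type has a path of positive flow to $\bot$, since every nonempty set of types has positive net outflow. Hence $w>0$. Summing (7) over $t$ gives the first identity below. Subtracting (7) from $b(t)=\mathrm{out}(t)+\beta_tf(t)$ gives the second:
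$$\sum_t f(t)\big(1-w(t)\big)=\sum_t\beta_tf(t),\qquad b(t)\big(1-w(t)\big)=\beta_tf(t)+\sum_{s\in S}\lambda(t,s)\big(1-w(s)\big).\tag{8}$$
Thus $\beta\ge0$ implies $w\le1$, and $\beta\le0$ implies $w\ge1$.

Now let $\lambda$ be an optimal $\beta$-flow, and let $M'$ be a $\beta$-optimal mechanism. We claim that $M'$ maximizes profit in the market $wf=(w(t)f(t))_t$. Put
$$\lambda'(t,s)=\lambda(t,s)w(s),\qquad\lambda'(t,\bot)=\lambda(t,\bot).$$
The new inflow of $t$ is $w(t)\,\mathrm{in}(t)$, and by (7) its new outflow is $w(t)b(t)$. So $\lambda'$ is a flow for $wf$. It uses the same arcs as $\lambda$, and $\Phi'_s=w(s)\Phi_s$. Lemma 1 proves the claim. In particular, the utilities $u'_t$ of $M'$ lie in $[0,1]$ on $S$.

**Step 2: a submarket with high buyer surplus.** Take $\beta\equiv\delta$. Write $M^+=M'$ and $f^+=wf$. By (8), $f^+\le f$ and $|f^+|=1-\delta$. Comparing the $\beta$-objectives of $M^+$ and $M$ gives $\mathsf{BS}(f,M^+)\ge B-r/\delta$. Hence
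$$\mathsf{BS}(f^+,M^+)\ge B-r/\delta-\eta.\tag{9}$$

**Step 3: a submarket with low buyer surplus.** We first find $\beta\in[-\delta,0]^S$ and an optimal $\beta$-flow $\lambda$ such that
$$w_\lambda(t)<1+\eta\ \Rightarrow\ \beta_t=-\delta,\qquad w_\lambda(t)>1+\eta\ \Rightarrow\ \beta_t=0.\tag{10}$$
The dual linear program depends on $\beta$ only through its right-hand side. Its basic solutions are therefore uniformly bounded, and some compact box of nonnegative arrays contains an optimal $\beta$-flow for every $\beta\in[-\delta,0]^S$. The optimal value is finite and convex in $\beta$ on $(-1,1)^S$, so it is continuous.

Map a pair $(\beta,\lambda)$ to all pairs $(\beta',\lambda')$ in which $\beta'$ maximizes $\sum_t\beta'_t(w_\lambda(t)-1-\eta)$ over $[-\delta,0]^S$ and $\lambda'$ is an optimal $\beta$-flow in the box. This correspondence has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point, which satisfies (10).

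We claim that $w\le1+\eta$. Otherwise, let $Z$ be the set of maximizers of $w$. For $t\in Z$ we have $\beta_t=0$, so $b(t)=\mathrm{out}(t)$. Then (7) expresses $w(t)$ as a weighted average of $1$ and the numbers $w(s)$. All flow leaving $t$ must therefore stay in $Z$. This contradicts the positive net outflow of $Z$.

So $1\le w\le1+\eta$. The set $E=\{t:\beta_t>-\delta\}$ contains only types with $w(t)=1+\eta$. By (8), $\eta f(E)\le\delta$, that is, $f(E)\le\eta$. Write $M^-=M'$ and $f^-=wf/(1+\eta)$. Then $f^-\le f$ and $|f^-|\ge1-\eta$. Comparing the $\beta$-objectives of $M^-$ and $M$ gives
$$\delta\big(\mathsf{BS}(f,M^-)-f(E)\big)\le\sum_t(-\beta_t)f(t)u'_t\le r+\delta B.$$
Hence
$$\mathsf{BS}(f^-,M^-)\le B+r/\delta+\eta.\tag{11}$$

**Step 4: mixing.** Complete each of $(f^+,M^+)$ and $(f^-,M^-)$ to a segmentation of $f$ by adding single-type segments. These add no buyer surplus, and they add profit at most $\eta$. Both segmentations therefore have seller surplus in $[\mathsf{OPT}(f),\mathsf{OPT}(f)+\eta]$, which is within $\eta+r$ of $\mathsf{SS}(f,M)$. By (9) and (11), some mixture of the two has buyer surplus within $\eta+r/\delta$ of $B$. ∎

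*Proof of Corollary 1.* For $S\subseteq T$ with $|S|\le n_\varepsilon$, let $\mathcal M_S$ be the polytope of mechanisms on $S$ with nonnegative markups. In standard form it has $O(|S|^2)$ equations and $O(|S|k+|S|^2)$ variables. Its vertices can thus be listed by trying $(2nk)^{O(n_\varepsilon^2)}$ bases.

For every such $S$ and every vertex $M$ of $\mathcal M_S$, introduce a vector of variables $f_{S,M}\in\mathbb R_+^S$. Impose
$$\sum_{S,M}f_{S,M}=f^*,\qquad\mathsf{SS}(f_{S,M},M)\ge\mathsf{SS}(f_{S,M},M')\quad\text{for all vertices }M'\text{ of }\mathcal M_S.$$
Each feasible point is a segmentation with small segments, and its outcome is linear in the variables. Conversely, an optimal mechanism on $S$ is a convex combination of optimal vertices. Splitting the segment in the same proportions preserves its outcome. The image of this polytope is therefore $\mathcal R_\varepsilon$. The remaining claims follow from Theorem 1 and the definition of $n_\varepsilon$. ∎

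## C Missing Proofs in Section 4

*Proof of Lemma 4.* We use the quasi-linear PCP theorem (Dinur, 2007). For some constant $c_0\in(0,1/3]$, it turns the formula, in polynomial time, into a 3CNF formula with $m'\le m\,\mathrm{polylog}(m)$ clauses. Satisfiable formulas stay satisfiable. For unsatisfiable ones, every assignment violates at least $3c_0m'$ of the new clauses. By repeating all clauses we may assume $m'\ge m$.

Split the clauses into $L$ blocks of size at most $\lceil m'/L\rceil\le3m'/L$. Let $V_i$ be the set of assignments to the variables of block $i$ that satisfy the block. Regard the $V_i$ as disjoint, and join consistent assignments from different blocks. The resulting graph $G$ has a clique of size $L$ in the satisfiable case. In the other case it has no clique larger than $(1-c_0)L$.

Identify the vertices of $G$ with distinct elements of a prime field $\mathbb F_p$, where $3<p=O(|V(G)|+1)$. Put $\tau(a)=(a,a^2,a^3)$. By Newton's identities, $\tau(a)+\tau(b)+\tau(c)$ determines the multiset $\{a,b,c\}$. Let $\Gamma$ have vertex set $[L]\times\mathbb F_p^3$. For $i\ne j$, join $(i,y)$ to $(j,y')$ if $y-y'=\tau(a)-\tau(b)$ for some edge $ab$ of $G$ with $a\in V_i$ and $b\in V_j$.

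If $(a_i)_{i\in[L]}$ is a clique of $G$, the cliques $\{(i,\tau(a_i)+y):i\in[L]\}$, for $y\in\mathbb F_p^3$, partition $\Gamma$. Conversely, take a clique of $\Gamma$ with at least three vertices. For each pair $i,j$ of its parts, fix a witnessing edge $a_{ij}a_{ji}$ with $a_{ij}\in V_i$. Summing around a triangle gives
$$\tau(a_{ij})+\tau(a_{jl})+\tau(a_{li})=\tau(a_{ji})+\tau(a_{lj})+\tau(a_{il}).$$
The two multisets agree, so $a_{ij}=a_{il}$. Thus $a_{ij}$ does not depend on $j$, and $G$ has a clique of the same size. ∎

*Proof of Lemma 5.* Call a market *balanced* if it gives every internal node and every cell the same mass as $f^*$ does. In a balanced market, selling all personal products at price $14$ earns $7/6$.

For the matching upper bound, let each leaf type send its mass to the parent of its cell. Let each internal node send the mass of its subtree to its parent, or to $\bot$ if it is the root. At depth $j$ this mass is $K^{-j}/\rho_j$. So an internal node $s$ of depth $j$ has
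$$\Phi_s=K^{-j}\big(g_s/\rho_j-\bar g/\rho_{j+1}\big),$$
where $\bar g$ is the flow-weighted average of $g_t$ over the types that send flow to $s$.

This vanishes at the base product and at the test products of $s$ and its ancestors. Indeed, the numbers $\xi_i-\bar\xi$ sum to zero, and the two signs have equal mass below each internal node. Every other product is worth zero to $s$, so $\Phi_s$ is nonpositive there. Only the leaf types contribute to the value of the flow, which is $14/12$. Hence every balanced market, including $f^*$, has optimal profit $7/6$.

A partition of $\Gamma$ into cliques of size $L$ writes $f^*$ as an average of balanced markets, each using the leaf types of one clique. In such a market, offer the base product at price $1$. Offer the personal products of its positive types at price $2$, and those of its negative types at price $4$. Internal nodes buy the base product. Each leaf type is indifferent between the base product and its personal product, and values no other product on the menu. Assigning it the personal product makes the allocation efficient and earns $\frac{11}{12}+\frac2{24}+\frac4{24}=\frac76$. Thus $X=Y=0$ in (1). ∎

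*Proof of Lemma 6.* Fix a segment $\mu$ and a depth $j<D$. Write $s_1,\dots,s_K$ for the children of a node $s$, and put
$$I_j(\mu)=\sum_{s\text{ of depth }j}\ \sum_i\big|\ell_\mu(s_i)-\ell_\mu(s)/K\big|.$$
For each $s$ of depth $j$, choose $\xi^s_i$ with sign opposite to that of $\ell_\mu(s_i)-\ell_\mu(s)/K$. Offer the test product $(s,\xi^s)$ at price $\rho_j/2$. Offer each personal product at the price that makes its owner indifferent to the test product of its ancestor of depth $j$.

Nodes of depth less than $j$ buy nothing. The other internal nodes are willing to buy the test product of their subtree, because $\rho_{j+1}/\rho_j\ge1+\frac1{3D}$ and $(1+\frac1{3D})(1-2\kappa)\ge1$. A positive leaf type values its test product between $3$ and $5$, and a negative one between $7$ and $9$. So every leaf type has positive utility, and every negative type has more utility than every positive type. No negative type therefore prefers another type's personal product. We may let all leaf types buy their own.

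The profit of this menu gives
$$\mathsf{OPT}(\mu)\ge\Lambda_j(\mu)+6\kappa I_j(\mu),\qquad\Lambda_j(\mu):=\frac{\rho_j}2\,\mu(\text{depth}\ge j)+10\,\mu(+)+6\,\mu(-),\tag{12}$$
where $\mu(\pm)$ is the mass of the leaf types of sign $\pm$. The function $\Lambda_j$ is linear, and $\Lambda_j(f^*)=7/6$. Summing over segments yields $\sum_\mu I_j(\mu)\le X/(6\kappa)\le\frac43D\Delta$.

Finally, spread $\ell_\mu(s)$ evenly over the cells below each node $s$ of depth $j$. The resulting vectors for depths $j$ and $j+1$ are at $\ell_1$-distance $I_j(\mu)$. The triangle inequality over $j=0,\dots,D-1$ proves the lemma. ∎

*Proof of Lemma 7.* Fix a segmentation with loss $\Delta$.

**The root nearly always gets the base product.** Let $\delta_\mu$ be the probability that the root does not get the base product in segment $\mu$, with $\delta_\mu=1$ if the root is absent. Other products are worth at most $1/2$ to the root, so $\sum_\mu\delta_\mu\,\mu(\mathrm{root})\le2Y$. Since $\rho_1\ge2$, inequality (12) gives
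$$|\mu|-2\mu(\mathrm{root})\le2\big(\Lambda_1(\mu)-\Lambda_0(\mu)\big)\le2\big(\mathsf{OPT}(\mu)-\Lambda_0(\mu)\big).$$
The right side is nonnegative and sums to $2X$. Therefore $\sum_\mu\delta_\mu|\mu|\le4Y+2X\le4\Delta$.

**Utilities are nearly determined.** Put $U_t=v_t(\text{base})-1$. The difference $\Pi(g_t)-U_t$ equals $1$, $2$ or $4$ for internal, positive and negative types, respectively. Hence $\sum_t f^*(t)U_t=\mathsf{FB}$. In segment $\mu$, define
$$z_t=u_t-U_t+13\delta_\mu.$$
If the root is present, it pays at most $1$ and every type can imitate it, so $z_t\ge0$. If it is absent, $z_t\ge0$ because $U_t\le12$. Also,
$$\sum_\mu\sum_t\mu(t)z_t=-\Delta+13\sum_\mu\delta_\mu|\mu|\le51\Delta.$$

**Good types form a clique.** Among the leaf types in the support of $\mu$, call a negative type *good* if $z_t<1$. Call a positive type *good* if it gets its personal product with probability at least $13/14$. Any other positive type has deadweight loss at least $1/14$. Over all segments, the leaf types that are not good thus have mass at most $51\Delta+14Y\le65\Delta$.

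A good positive type pays at most $14-u_t\le2+13\delta_\mu$. A negative type $t'$ that values its personal product can get utility at least $11-13\delta_\mu$ by imitating it, and so has $z_{t'}\ge1$. Consequently, if $(h,+)$ and $(h',-)$ are both good in $\mu$, then $h$ and $h'$ are equal or adjacent.

Consider the parts $i$ for which both cells $(i,+)$ and $(i,-)$ contain good types. Within such a part the two vertices must be equal, and vertices from different such parts are adjacent. They form a clique, so at least $c_0L$ of the $2L$ cells contain no good type. Since $\sum_\mu\ell_\mu(\mathrm{root})=1/12$, Lemma 6 gives
$$65\Delta\ge\frac{c_0}{24}-\frac43D^2\Delta.$$
For $D\ge2$ this implies $\Delta\ge c_0/(432D^2)$. ∎

*Proof of Theorem 2.* The number $\mathsf{FB}$ is computable in polynomial time. After dividing values by $14$, Lemmas 4, 5 and 7 give a gap of $\Omega(1/D^2)$ between satisfiable and unsatisfiable formulas.

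For part 1, fix $D$ and let $K$ be the least even integer that is at least $(m')^{1/(D+1)}$. For large $m$, the number $L=K^D/2$ satisfies $3\le L\le m'$ and $m'/L\le2K$. The tree market is built in time $2^{O(K)}$, so $\log N=O(K)$. The supposed algorithm would decide satisfiability in time $\exp(O((m')^{D/(D+1)}))=2^{o(m)}$.

For part 2, take $K=2$ and $D=\lceil\log_2m'\rceil+1$. Then $m'\le L\le2m'$, the reduction takes polynomial time, and $D=O(\log N)$.

For part 3, let $\Gamma$ be the complete graph on $L$ vertices. Then $\mathsf{BS}^*=\mathsf{FB}$ and $\log k=O_D(K)$. If every segment has at most $L$ types, then every segment leaves at least half of the cells empty. Lemma 6 gives $\frac43D^2\Delta\ge\frac1{24}$ before scaling. Any smaller loss requires a segment with more than $K^D/2$ types. ∎

## D Missing Proofs in Section 5

Notation introduced in each of the next two proofs is local to that proof.

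*Proof of Theorem 3.* Put $J=2m+3$, and scale the Partition instance so that $\sum_jw_j=\zeta:=1/(1000J^2)$.

**Types and products.** There are levels $1,\dots,J$. For $j\in[m]$, level $2j+1$ has the two types $(2j+1,\pm w_j)$. Level $J$ has the *top type* $(J,1/10)$. Every other level $i$ has the single type $(i,0)$. Let $z(t)$ be the second coordinate of $t$, except that $z(t)=0$ for the top type.

A product with attributes $(\alpha,\beta)$ has net value
$$\alpha\theta+\beta y-\alpha^2/2=\theta^2/2-(\theta-\alpha)^2/2+\beta y$$
at the point $(\theta,y)$. The products are $a_i=(i,\beta_i)$ for $1\le i\le J$, and $b_i=(i-\frac13,0)$ for $1\le i<J$, where
$$\beta_1=5(J-1)(J-2),\qquad\beta_{2j}=\tfrac7{18},\quad\beta_{2j+1}=\tfrac1{18}\quad(j\in[m]),\qquad\beta_{J-1}=\beta_J=0.$$
We write $a_0=(0,0)$ for no purchase. Construction (2) applies with $e=(1,0)$.

For every type and product, $|\beta y|\le1/25$. The only exception is the top type with $a_1$, where $\beta y=(J-1)(J-2)/2$. Let $e_i(t)=g_t(a_i)-g_t(b_i)$. For $t$ at level $i$ and $t'$ at level $i+1$, direct calculation gives
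$$e_i(t)=\frac{1+z(t)}{18},\qquad e_i(t')=\frac{7(1+z(t'))}{18},\qquad g_t(a_i)-g_t(a_{i-1})=\frac12-\frac{z(t)}3,\tag{13}$$
where the last identity also holds for $i=J$.

The product $a_i$ is the unique efficient choice at level $i$. It beats $b_i$ by (13). Every other choice has $(i-\alpha)^2/2\ge2/9>2/25$. In the exceptional case, $(J-1)^2/2>(J-1)(J-2)/2$.

**The market.** A sign vector $\sigma$ selects one type $t_i$ at each level. Put $F_i=7^{1-i}/(1+z(t_i))$ and $F_{J+1}=0$. Let $f^\sigma$ give mass $F_i-F_{i+1}$ to $t_i$. Let $f^*$ be the average of all the $f^\sigma$. The mass of each type depends on at most one sign, so $f^*=(f^\sigma+f^{-\sigma})/2$ for every $\sigma$.

In $f^\sigma$, let $t_i$ send flow $F_i$ to $t_{i-1}$, where $t_0=\bot$. For $i<J$, (13) gives $\Phi_{t_i}(a_i)=\Phi_{t_i}(b_i)$. We claim that these two products maximize $\Phi_{t_i}$. The vector $\Phi_{t_i}/f^\sigma(t_i)$ is the net value at the point $t_i-r(t_{i+1}-t_i)$, where $r=F_{i+1}/(F_i-F_{i+1})\in[\frac17,\frac15]$. At this point $\beta y\le1/100$ for every product. Also $|\theta-\alpha|\le1/5$ for $b_i$, while $|\theta-\alpha|\ge4/5$ for every choice other than $a_i$ and $b_i$. This proves the claim.

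Let $M^*$ give $b_i$ to level $i<J$ and $a_J$ to the top type. Set its markups so that level $1$ has utility zero and each other level is indifferent to the option of the level below. These products have $\beta=0$ and strictly increasing positive $\alpha$. So $M^*$ is a mechanism, and its only tight arcs stay within a level, go down one level, or go from level $1$ to $\bot$. By Lemma 1, it is optimal for every $f^\sigma$, and hence for $f^*$.

**A solution gives the first best.** Suppose $\sum_j\sigma_jw_j=0$. In $f^\sigma$, give $t_i$ the product $a_i$ at markup $i/2-\frac13\sum_{l\le i}z(t_l)$. By (13), every arc $(t_i,t_{i-1})$ is tight. If $t_i$ takes the option $a_l$ with $l\notin\{i-1,i\}$, its utility changes by at most $-(i-l)(i-l-1)/2+2/25+\zeta<0$, unless $(i,l)=(J,1)$. In that case the change is exactly
$$-\tfrac13\sum_j\sigma_jw_j,\tag{14}$$
which is zero. So this efficient allocation is a mechanism, and the flow above certifies its optimality. The same holds for $f^{-\sigma}$. The two segments $f^\sigma/2$ and $f^{-\sigma}/2$ have $X=Y=0$.

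**The first best gives a solution.** Suppose a segmentation has $X=Y=0$. In each segment, the mechanism $M$ that is used is efficient, and $M^*$ is also optimal. Normalize the segment to mass one, and let $F_i$ now be its mass at levels $i$ and above. Take an optimal flow. It uses only arcs that are tight for both $M^*$ and $M$. In particular, the total flow from level $i$ to the level below, or to $\bot$ when $i=1$, is $F_i$.

Under $M$, all types present at level $i$ get $a_i$, so they pay the same markup. By the last identity in (13), at most one of them is indifferent to the option of the level below. If $F_i>0$, this type $t_i$ therefore sends all of the downward flow.

For each type $s$ present at a level $i<J$, both $a_i$ and $b_i$ maximize $\Phi_s$. Sum $\Phi_s(a_i)-\Phi_s(b_i)=0$ over the level. Flows within the level cancel, leaving
$$F_i\,e_i(t_i)=F_{i+1}\,e_i(t_{i+1}).$$
Since $F_1=1$, induction and (13) show that all $F_i$ are positive and that $F_i=7^{1-i}/(1+z(t_i))$.

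The types $t_i$ define a sign vector $\sigma$. Tightness forces the markups used in the previous part. By (14), the incentive constraint of the top type gives $\sum_j\sigma_jw_j\ge0$.

Now weight each segment by its mass. The average of $F_{2j+1}$ must equal its value in $f^*$, so $\sigma_j$ takes each sign with weight $1/2$. The nonnegative numbers $\sum_j\sigma_jw_j$ thus have average zero. All of them vanish, and Partition has a solution. ∎

*Proof of Theorem 4.* Scale the Partition instance so that all $w_j\le1$. Put $h=1/(12000m)$ and $\rho=h^5$.

**Types and the market.** One type is the origin $o$. The others are *curve types*. The curve type with parameter $F$ is the point $(1/y,y)$, where $y=1/F-1$. In order, the curve types are $t_0,t_1^-,t_1^+,t_1,\dots,t_m^-,t_m^+,t_m$, with decreasing parameters
$$F(t_j)=\tfrac12-12jh,\qquad F(t_j^-)=F(t_j)+2h,\qquad F(t_j^+)=F(t_j)+h.$$
Thus $0.499\le F\le0.5$ and $1\le y\le1.005$. The sets $\{t_j\}$ and $\{t_j^-,t_j^+\}$ are *blocks*. The *tail mass* at $t$ is the mass of $t$ and all later curve types.

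Let $f^\sigma$ put mass $1/2$ on $o$ and the rest on the types $t_j$ and $t_j^{\sigma_j}$, with tail mass $F(t)$ at each such type $t$. Let $f^*$ be the average of all the $f^\sigma$. As before, $f^*=(f^\sigma+f^{-\sigma})/2$ for every $\sigma$.

**Weights.** For $\tau\in\{\pm1\}$, define weights on the curve types by
$$R(t_{j-1})=2+(3j-3m-3+\tau w_j)\rho,\qquad R(t_j^-)=2+(3j-3m-2)\rho,\qquad R(t_j^+)=R(t_j^-)+\rho,$$
for $j\in[m]$. Choose $R(t_m)$ so that $\sum_tR(t)f^*(t)=1$. The other weights are below $2$ and the curve types have mass $1/2$, so $R(t_m)>2$. The weights are nondecreasing, and all are within $4m\rho$ of $2$.

Changing $\sigma_j$ from $-$ to $+$ changes the masses of $(t_{j-1},t_j^-,t_j^+)$ from $(10h,2h,0)$ to $(11h,0,h)$. Hence
$$\sum_tR(t)f^\sigma(t)=1+\frac{\tau h\rho}2\sum_j\sigma_jw_j.\tag{15}$$
Write $r(t)=R(t)-1$. We suppress the dependence on $\tau$.

**Products and costs.** The cost vectors are indexed by $0$, $+1$ and $-1$. Each has its own *native* products, whose net values are given below. Under the other two cost vectors, these products cost $10$ more.

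Cost vector $0$ has one native product. Its net value is $1$ plus the second coordinate of the type. This is $1$ for $o$, and $1/F(t)$ for a curve type $t$.

Cost vector $\tau$ has one native product for each block $B$. Let $y_1,y_2$ and $F_1,F_2$ belong to the types of $B$, repeating the type if $B$ is a singleton. Define the linear form $\ell_B(x,y)=(y_1y_2x+y)/(y_1+y_2)$. At a curve type $t$ with parameter $F$,
$$\ell_B(t)=1+C\,(F-F_1)(F-F_2),\qquad C=\frac1{F(1-F)(F_1+F_2-2F_1F_2)}\in[8,8.01].\tag{16}$$
Let $\phi_B$ be the linear form with $\phi_B(t)=2/R(t)$ for $t\in B$, taken to be a multiple of $\ell_B$ if $B$ is a singleton. The product of $B$ has net value $2-\phi_B$.

On $B$, the two forms differ by at most $3m\rho$. Along the curve, $y(\phi_B-\ell_B)$ is affine in $y^2$, and the two values of $y^2$ in a pair differ by at least $8h$. So the coefficients of $\phi_B$ and $\ell_B$ differ by at most $3m\rho/h<h^3$. In particular, the coefficients of $\phi_B$ are within $0.01$ of $1/2$.

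Apply (2) with $e=(-2,1)$ and $Z=10$. All values and costs then lie in $[0,20]$. We show that, before dividing by $20$, $\mathsf{BS}^*\ge0.49$ if Partition has a solution, and $\mathsf{BS}^*<0.35$ otherwise. Both claims of the theorem follow. From now on, $\mu$ denotes a segment normalized to mass one.

**A uniform bound.** Under each cost vector, the types fall into two groups, whose native net values are within $0.005$ of $1$ and in $[2,2.005]$, respectively. Let $\nu$ be the mass of the second group. Total surplus is at most $1.005+\nu$, and profit is at least $\max\{0.995,2\nu\}\ge0.4975+\nu$. So buyer surplus is always at most $0.51$.

**Cost vector $0$.** We first show that optimal mechanisms use only the native product. BBM prove that a one-product market is a sum of *equal-revenue* markets, in which every value in the support is an optimal price. They also show that all these supports can be taken to contain a given optimal price of the original market. Apply this to the native net values in $\mu$.

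In one such piece $f$, let each type send its own mass and that of all higher types to the next lower type, and let the lowest type send to $\bot$. For a type $s$ other than the highest, $\Phi_s$ vanishes at the native product. That is, $\mathrm{in}(s)$ times the increase in native net value to the next type equals $f(s)$ times the native net value of $s$, which is at most $2.005f(s)$. Between consecutive types, the net value of any other product changes by at most twice that increase. At such a product, therefore,
$$\Phi_s\le f(s)(-8+2\cdot2.005)<0.$$
The highest type also has negative net value for these products.

The value of this flow is the common revenue of the piece. So one posted markup is optimal in every piece. Every optimal mechanism for $\mu$ is then optimal in every piece, and by Lemma 1 it uses only the native product. As usual for one product, it is a mixture of optimal posted markups.

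Markup $1$ is optimal exactly when
$$\text{the tail mass of }\mu\text{ at }t\text{ is at most }F(t)\text{ for every curve type }t.\tag{17}$$
If (17) fails, all optimal markups are at least $2$, and buyer surplus is at most $0.005$.

**Cost vector $\tau$.** For a curve type $t$, define $W_t=r(t)g_o-R(t)g_t$. We claim that
$$W_t\ge0,\qquad W_{t_j^+}\le\tfrac32W_{t_j^-}.\tag{18}$$
At a product that is not native, $W_t$ is within $0.1$ of $7$ for all $t$, or within $0.1$ of $10$ for all $t$. At the native product of a block $B$, it equals $R(t)\phi_B(t)-2$, which is zero for $t\in B$. For $t\notin B$, it is within $7h^3$ of $2C(F-F_1)(F-F_2)\ge16h^2$, by (16). Passing from $t_j^-$ to $t_j^+$ shortens the distance in $F$ to later blocks, and multiplies the distance to earlier blocks by at most $1.1$. This proves (18).

For any option $(x,p)$,
$$R(t)\big(g_t(x)-p\big)=r(t)\big(g_o(x)-p\big)-p-W_t(x).\tag{19}$$
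Take any mechanism, and put $U=u_o$. Then $p_o\le2-U$, and (19) gives
$$p_t+R(t)u_t\le r(t)U\qquad\text{for every curve type }t.\tag{20}$$

Consider a pair $s=t_j^-$, $s'=t_j^+$. Put $U'=g_o(x_s)-p_s\le U$ and $E=r(s)U-p_s$. By (19) and $u_s\ge0$,
$$E\ge r(s)(U-U')+W_s(x_s)\ge0.$$
Since $s'$ can imitate $s$, (19) and (20) give
$$r(s')U-p_{s'}\ge R(s')u_{s'}\ge r(s')U'-p_s-W_{s'}(x_s).$$
Using (18) and $r(s')\le\frac32r(s)$, we obtain $p_{s'}\le p_s+\frac32E=r(s)U+E/2$. Also $p_{s'}\le r(s)U+\rho U$ by (20). Hence
$$\mu(s)p_s+\mu(s')p_{s'}\le r(s)U\big(\mu(s)+\mu(s')\big)+\rho U\max\{0,\ \mu(s')-2\mu(s)\}.\tag{21}$$

**If Partition has a solution.** Let $\sigma$ solve it, and use the segments $f^\sigma/2$ and $f^{-\sigma}/2$. By symmetry it suffices to analyze $f^\sigma$. Under cost vector $0$, markup $1$ is optimal and gives buyer surplus at least $1/2$.

Under cost vector $\tau$, (15) gives $\sum_tr(t)f^\sigma(t)=1/2$. By (20), no mechanism earns more than $(2-U)/2+U/2=1$. Now set $U=\min_t2/R(t)$. Give $o$ any native product at markup $2-U$. Give each curve type $t$ in the support the product of its block with probability $UR(t)/2$, at markup $r(t)U$.

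Type $o$ gets utility $U$ from every option, and each curve type gets utility zero from its own. No curve type gains from the option of $o$, because $\phi_B(t)\ge2/R(t)\ge U$ by (18). Distinct curve types $t,t'$ in the support lie in different blocks. By (19), the utility of $t'$ from the option of $t$ has the sign of
$$(r(t')-r(t))U-W_{t'}(x_t)\le8m\rho-15h^2<0.$$
So this is a mechanism. It earns $1$, and is therefore optimal. Its buyer surplus is $U/2\ge0.49$.

**If Partition has no solution.** We show that every segment has buyer surplus at most $0.005$ under some cost vector. This is already proved if (17) fails, so assume (17).

Put $\sigma_j=+$ if $\mu(t_j^+)>2\mu(t_j^-)$, and $\sigma_j=-$ otherwise. Form $\mu'$ by moving the mass of $t_j^-$ to $t_{j-1}$ in the first case, and the mass of $t_j^+$ to $t_j^-$ in the second. Neither $\sigma$ nor $\mu'$ depends on $\tau$.

The market $\mu'$ still satisfies (17). It is supported within the support of $f^\sigma$, where $f^\sigma$ meets (17) with equality. The weights are positive and nondecreasing, so summation by parts gives
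$$\sum_tR(t)\mu'(t)\le\sum_tR(t)f^\sigma(t).$$
Since $\sum_j\sigma_jw_j\ne0$, by (15) we can choose $\tau$ so that the right side is less than $1$.

Under this cost vector, sum (20) over the singleton blocks and (21) over the pairs. Because $r(t_{j-1})\ge r(t_j^-)-2\rho$, every mechanism earns at most
$$\mu(o)(2-U)+U\sum_tr(t)\mu'(t)=2\mu(o)+U\Big(\sum_tR(t)\mu'(t)-1\Big).$$
Selling only to $o$ earns $2\mu(o)$, so every optimal mechanism has $U=0$. Its markups are nonnegative on the support, and (20) then forces all utilities there to be zero.

Every segment therefore has expected buyer surplus at most $(0.51+0.51+0.005)/3<0.35$ per unit of mass. ∎
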